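\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}

\title[Coincidences, Euler characteristic, and simplicial volume]{Coincidences of immersed simplices, Euler characteristic, and simplicial volume}
\author{Claude}
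\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucher, Francaviglia and Rago proved the inequality $|\chi(M)|\le\frac{d+2}{4}\|M\|$ for closed orientable smooth $d$-manifolds with an immersed straightening, and deduced it for closed convex projective manifolds. We give a short proof, which yields $|\chi(M)|\le\|M\|$ in every dimension. We compute the self-intersection of the diagonal on a fundamental cycle made of immersed simplices. On average over the orderings of its vertices, each simplex contributes at most one point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simplicial volume $\|M\|$ of a closed oriented manifold is the infimum of $\|z\|_1=\sum_j|a_j|$ over all real fundamental cycles $z=\sum_ja_j\sigma_j$ \cite{Gromov82}. For a non-orientable manifold it is half the simplicial volume of the orientation cover. Gromov asked whether this invariant controls the Euler characteristic in the following sense.

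\begin{question}[{\cite[p.~232]{Gromov93}}]
Let $M$ be a closed oriented aspherical manifold with $\|M\|=0$. Is $\chi(M)=0$?
\end{question}

The answer is positive for surfaces, for manifolds with flat tangent bundle by the estimates of Sullivan and Smillie \cite{Sullivan,Frigerio}, and for nonpositively curved $4$-manifolds by work of Kim and Wan \cite{KimWan}. Further cases are surveyed in \cite{LMR}. Recently Bucher, Francaviglia and Rago \cite[Theorem 1.2]{BFR} showed that closed convex projective $d$-manifolds satisfy $|\chi(M)|\le\frac{d+2}{4}\|M\|$. Tamburelli \cite{Tamburelli} has since determined, by different methods, which of these manifolds have positive simplicial volume. We reprove the inequality of \cite{BFR} with a constant independent of the dimension.

\begin{theorem}\label{thm:projective}
Let $M=\Omega/\Gamma$ be a closed manifold, where $\Omega\subset\R\Pro^d$ is a properly convex domain and $\Gamma\le\operatorname{PGL}(\Omega)$ is discrete and torsion-free. Then
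\[
|\chi(M)|\le\|M\|.
\]
\end{theorem}

The reason is that generic straight simplices in $\Omega$ are immersed. This property is axiomatised in \cite[Definition 2.6]{BFR} under the name of \emph{immersed straightening}, and the general result is the following. With the constant $\frac{d+2}{4}$ it is due to Bucher \cite[Theorem 1.5]{BFR}.

\begin{theorem}\label{thm:main}
If a closed orientable smooth $d$-manifold $M$, $d\geq1$, admits an immersed straightening, or just a weak one in the sense of Definition~\ref{def:straightening}, then
\[
|\chi(M)|\le\|M\|.
\]
\end{theorem}

Since $1\le\frac{d+2}{4}$ for $d\ge2$, and $\chi(M)=0$ for $d=1$, these statements contain Theorems 1.2 and 1.5 of \cite{BFR}.

The only earlier proof we know is that of \cite{BFR}. It builds a cochain out of solid angles, checks the cocycle relation on generic simplices, and regularises the cochain by integration. It then evaluates the result on a triangulation, which has to remain a triangulation when it is perturbed and straightened. We bypass these steps by estimating $\chi(M)$ directly on a given cycle.

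\begin{theorem}\label{thm:cycle}
Let $M$ be a closed oriented smooth $d$-manifold, $d\geq 1$. If $z$ is a real fundamental cycle all of whose simplices are immersed, then $|\chi(M)|\le\|z\|_1$.
\end{theorem}

Here is the idea. The Euler characteristic is the self-intersection number of the diagonal of $M\times M$, so it counts coincidences between two deformations of $z$. In the first we slide each simplex slightly towards its lower vertices, and in the second towards its higher vertices. As the simplices are immersed, the two deformations agree only at vertices. Now push the first one along a generic vector field $X$. The coincidence at the $k^{th}$ vertex can survive only if $X$ has exactly $k$ negative coordinates in the basis formed by the edges at that vertex. So each of the $d+1$ vertices can contribute in only one of its $d+1$ possible positions in the ordering, and a randomly ordered simplex contributes at most one coincidence on average.

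Several of these ingredients have a history. The flow from lower to higher vertices appears in \cite[Section 3.2]{BFR} as an interpretation of the angle cochain, and our argument grew out of that remark. According to \cite{BFR}, Bucher presented her theorem in 2011 in terms of an immersed simplicial volume. We have not seen that version, but Theorem~\ref{thm:cycle}, apart from its constant, should presumably be credited to her. Counting zeros simplex by simplex and then averaging is the method of Sullivan and Smillie for flat bundles. Banchoff \cite{Banchoff} obtained curvature by averaging indices over directions, and Knill \cite{Knill} by averaging them over orderings of the vertices.

Theorems~\ref{thm:cycle} and~\ref{thm:main} are proved in Section~\ref{sec:euler}, and Theorem~\ref{thm:projective} in Section~\ref{sec:projective}. No result of \cite{BFR} is used.

\section{Immersed simplices and straightening}\label{sec:straightening}

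Until Section~\ref{sec:projective}, $M$ is a closed oriented smooth manifold of dimension $d\geq1$, which we may assume connected. We write $\Omega$ for its universal cover and $\Gamma$ for the deck group. Chains have real coefficients. The standard simplex $\Delta^n$ has vertices $e_0,\dots,e_n$ and barycentric coordinates $t_0,\dots,t_n$.

\begin{definition}\label{def:immersed}
A singular $d$-simplex $\sigma$ in $M$ or $\Omega$ is \emph{immersed} if there is a homeomorphism $\f$ of $\Delta^d$, mapping each face onto itself, such that $\sigma\circ\f$ extends to a smooth immersion $\eta$ of a neighbourhood of $\Delta^d$ in its affine span. We call $\f$ a \emph{reparametrisation} of $\sigma$.
\end{definition}

Thus, as in \cite{BFR}, the map $\sigma$ itself need not be smooth, and the reparametrisations of different simplices need not match.

\begin{definition}\label{def:straightening}
We say that $M$ admits a \emph{weak immersed straightening} if $\Omega$ has the real homology of a point, and one can assign to every $(x_0,\dots,x_k)\in\Omega^{k+1}$, $k\geq0$, a singular $k$-simplex $\sing(x_0,\dots,x_k)$ in $\Omega$ so that:
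\begin{enumerate}
\item[(a)] the $i^{th}$ facet of $\sing(x_0,\dots,x_k)$ is $\sing(x_0,\dots,\widehat{x_i},\dots,x_k)$;
\item[(b)] $\sing(\gamma x_0,\dots,\gamma x_k)=\gamma\circ\sing(x_0,\dots,x_k)$ for all $\gamma\in\Gamma$;
\item[(c)] $\sing(x_0,\dots,x_d)$ is immersed for Lebesgue almost every $(x_0,\dots,x_d)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:weak}
An immersed straightening in the sense of \cite[Definition 2.6]{BFR} is a weak one. Conditions (2)--(5) of that definition contain (a)--(c). Condition (6) asks for homotopies, compatible with faces, from each simplex $\sigma$ to $\sing(\sigma(e_0),\dots,\sigma(e_k))$. It makes the identity of $C_*(\Omega)$ chain homotopic to a map which factors through the complex spanned by tuples of points of $\Omega$. That complex is exact in positive degrees, by coning from any point, so $\Omega$ has the homology of a point.
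\end{remark}

The straightening is used only in the next lemma.

\begin{lemma}\label{lem:generic}
Suppose that $M$ admits a weak immersed straightening. Then every fundamental cycle $z$ is homologous to a cycle $z'$ made of immersed simplices, with $\|z'\|_1\le\|z\|_1$.
\end{lemma}

\begin{proof}
For $k\le d$, let $J_k$ be the set of injections $\{0,\dots,k\}\to\{0,\dots,d\}$. Choose $x_0,\dots,x_d\in\Omega$ so that $\sing(\gamma_0x_{c(0)},\dots,\gamma_dx_{c(d)})$ is immersed for all $\gamma_0,\dots,\gamma_d\in\Gamma$ and all $c\in J_d$. This is possible because, by (c), each of these countably many conditions excludes a null subset of $\Omega^{d+1}$.

Since $\Gamma$ acts freely, there is an equivariant map of sets $g:\Omega\to\Gamma$. For a singular $k$-simplex $\sigma$ in $\Omega$ with $k\le d$, put $\gamma_i=g(\sigma(e_i))$ and
\[
T(\sigma)\coloneqq\frac1{|J_k|}\sum_{c\in J_k}\sing(\gamma_0x_{c(0)},\dots,\gamma_kx_{c(k)}).
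\]
Omitting the $i^{th}$ entry gives a map $J_k\to J_{k-1}$ whose fibres all have the same size. Hence $T$ commutes with $\partial$ by (a). It is equivariant by (b), and in degree $0$ it preserves the sum of the coefficients.

As $\Omega$ is acyclic, the usual induction gives equivariant maps $H:C_k(\Omega)\to C_{k+1}(\Omega)$, $k\le d$, with $T-\id=\partial H+H\partial$: for one $\sigma$ in each orbit, let $H\sigma$ be a chain bounded by the reduced cycle $T\sigma-\sigma-H\partial\sigma$. Both $T$ and $H$ descend to $M$, and $z'=Tz=z+\partial Hz$ has the required properties.
\end{proof}

\section{The perturbation of the diagonal}\label{sec:diagonal}

\subsection{Coincidences}
A singular $d$-simplex in $M\times M$ is a pair of maps $f,g:\Delta^d\to M$. A \emph{coincidence} of $(f,g)$ is a point $t$ with $f(t)=g(t)$. We call it \emph{simple} if it lies in the interior of $\Delta^d$ and, in some chart around $f(t)$, the map $g-f$ is injective near $t$.

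Let $D$ be the image of the diagonal map $\diag:M\to M\times M$. Fix a cocycle $U$ representing the Thom class in $H^d(M\times M,M\times M\setminus D;\Z)$. We need two classical properties of this class \cite[Section 11, in particular Lemma 11.7 and Corollary 11.12]{MS}. First, for every fundamental cycle $z$,
\begin{equation}\label{eq:euler}
U(\diag_*z)=\chi(M).
\end{equation}
Second, for a coordinate ball $B\subset M$, the restriction of the class to $B\times B$ is the pullback of a generator of $H^d(\R^d,\R^d\setminus\{0\};\Z)$ under $(x,y)\mapsto y-x$.

If $(f,g)$ has finitely many coincidences, all interior, it follows by excision that $U(f,g)$ is a signed sum of the local degrees of $g-f$ at these points. A continuous injection has local degree $\pm1$. Therefore
\begin{equation}\label{eq:count}
|U(f,g)|\le N\quad\text{if $(f,g)$ has at most $N$ coincidences, all simple.}
\end{equation}

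\subsection{Sliding a simplex}
For $0\le\delta\le1$ consider the nondecreasing functions
\[
P(s)\coloneqq\min\{(1+\delta)s,\,1\},\qquad Q(s)\coloneqq1-P(1-s)
\]
on $[0,1]$. Both fix $0$ and $1$. For $t\in\Delta^n$ put $s_j=t_0+\dots+t_{j-1}$, so that $0=s_0\le\dots\le s_{n+1}=1$. Define $p_\delta,q_\delta:\Delta^n\to\Delta^n$ in barycentric coordinates by
\[
p_\delta(t)_j\coloneqq P(s_{j+1})-P(s_j),\qquad q_\delta(t)_j\coloneqq Q(s_{j+1})-Q(s_j).
\]
These maps are continuous in $(\delta,t)$, and $p_0=q_0=\id$. They commute with the inclusions of facets, because inserting a zero among the $t_j$ just repeats one of the $s_j$. (For $\delta=1$, the pair $(p_\delta,q_\delta)$ is the familiar geometric form of the Alexander--Whitney diagonal.)

Near the vertex $e_k$ we use the coordinates $(a,b)$, where $a=(t_i)_{i<k}$ and $b=(t_i)_{i>k}$. In these coordinates $e_k$ is the origin and $\Delta^n$ is locally the orthant $[0,\infty)^n$.

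\begin{lemma}\label{lem:slide}
Let $\delta>0$. Then $p_\delta(t)\ne q_\delta(t)$ unless $t$ is a vertex. Near $e_k$ we have
\[
p_\delta(a,b)=((1+\delta)a,\,0),\qquad q_\delta(a,b)=(0,\,(1+\delta)b).
\]
\end{lemma}

\begin{proof}
If $t$ is not a vertex, some $s_j$ lies in $(0,1)$. Then $Q(s_j)<s_j<P(s_j)$, so $p_\delta(t)$ and $q_\delta(t)$ have different partial sums. If $t$ is near $e_k$, then $s_0,\dots,s_k$ are near $0$, where $P$ has slope $1+\delta$ and $Q$ is constant. The remaining $s_j$ are near $1$, where $P$ is constant and $Q$ has slope $1+\delta$.
\end{proof}

\subsection{Counting coincidences}
Let $X$ be a smooth vector field on $M$, with flow $h_\e$. For a singular simplex $\sigma$ in $M$, of any dimension, set
\[
R_{\delta,\e}(\sigma)\coloneqq(h_\e\circ\sigma\circ p_\delta,\ \sigma\circ q_\delta).
\]
This construction commutes with taking faces, so it defines a chain map $C_*(M)\to C_*(M\times M)$. Shrinking $(\delta,\e)$ linearly to $(0,0)$ gives homotopies compatible with faces, and hence a chain homotopy to $R_{0,0}=\diag_*$. By \eqref{eq:euler}, every fundamental cycle $z$ satisfies
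\begin{equation}\label{eq:perturbed}
U(R_{\delta,\e}(z))=\chi(M).
\end{equation}

\begin{definition}
Let $\sigma$ be an immersed simplex in $M$, with a chosen reparametrisation $\f$ and with $\eta$ as in Definition~\ref{def:immersed}. For each $k$, the vectors $w_{ki}=d\eta_{e_k}(e_i-e_k)$, $i\ne k$, form a basis of $T_{\sigma(e_k)}M$. Write
\[
X(\sigma(e_k))=\sum_{i\ne k}\lambda_{ki}w_{ki}.
\]
We say that $X$ is \emph{generic} for $\sigma$ if no $\lambda_{ki}$ vanishes, and we set
\[
m_k(\sigma)\coloneqq\#\{i\ne k:\lambda_{ki}<0\},\qquad N(\sigma)\coloneqq\#\{k:m_k(\sigma)=k\}.
\]
\end{definition}

\begin{lemma}\label{lem:count}
Suppose that $X$ is generic for $\sigma$. If $\delta>0$ is small enough, and $\e>0$ is small enough depending on $\delta$, then
\[
|U(R_{\delta,\e}(\sigma))|\le N(\sigma).
\]
\end{lemma}

\begin{proof}
The map $\sigma$ is locally injective and $\Delta^d$ is compact, so there is $r>0$ such that $\sigma(t)\ne\sigma(t')$ whenever $0<|t-t'|<r$. Take $\delta>0$ so small that $|p_\delta-q_\delta|<r$ on $\Delta^d$. By Lemma~\ref{lem:slide}, the only coincidences of $R_{\delta,0}(\sigma)$ are the vertices. By compactness, for small $\e$ all coincidences of $R_{\delta,\e}(\sigma)$ lie in any prescribed neighbourhoods of the vertices. In view of \eqref{eq:count}, it remains to find a neighbourhood of $e_k$ with the following property: for small $\e>0$ it contains at most one coincidence, which is simple, and it contains none unless $m_k(\sigma)=k$.

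Since $\f$ maps each face onto itself, Lemma~\ref{lem:slide} allows us to write, near $e_k$,
\[
\f^{-1}(p_\delta(a,b))=(u,0),\qquad \f^{-1}(q_\delta(a,b))=(0,v).
\]
The map $(a,b)\mapsto(u,v)$ is a continuous injection into the orthant, and each coordinate of $(u,v)$ vanishes exactly when the corresponding coordinate of $(a,b)$ does. In a chart around $\sigma(e_k)$, the difference of the two components of $R_{\delta,\e}(\sigma)$ is
\[
F_\e(u,v)\coloneqq\eta(0,v)-h_\e(\eta(u,0)).
\]
This formula defines a smooth function of $(\e,u,v)$ on a full neighbourhood of $0$ in $\R^{1+d}$. It vanishes at $0$, and its linear part there is
\[
-\sum_{i<k}u_iw_{ki}+\sum_{i>k}v_iw_{ki}-\e\sum_{i\ne k}\lambda_{ki}w_{ki}.
\]
Apply the inverse function theorem to $(\e,u,v)\mapsto(\e,F_\e(u,v))$. We obtain a neighbourhood $W$ of $0$ in $\R^d$ on which, for all small $\e$, the map $F_\e$ is injective and has exactly one zero, given by
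\[
u_i=-\e\lambda_{ki}+O(\e^2)\quad(i<k),\qquad v_i=\e\lambda_{ki}+O(\e^2)\quad(i>k).
\]

Choose an open neighbourhood of $e_k$ in $\Delta^d$ on which $(u,v)\in W$ and $t_k>0$. It contains at most one coincidence. If it contains one, the zero of $F_\e$ lies in the orthant. As no $\lambda_{ki}$ vanishes, for small $\e>0$ this forces
\begin{equation}\label{eq:signs}
\lambda_{ki}<0\ \text{ for }i<k,\qquad\lambda_{ki}>0\ \text{ for }i>k,
\end{equation}
so $m_k(\sigma)=k$. All coordinates of the zero are then positive, so the coincidence is interior. It is simple because $(a,b)\mapsto F_\e(u,v)$ is injective.
\end{proof}

\section{Bounding the Euler characteristic}\label{sec:euler}

Let a permutation $\pi$ of $\{0,\dots,n\}$ act affinely on $\Delta^n$ by $e_i\mapsto e_{\pi(i)}$. Recall that the alternation operator
\[
\Alt(\sigma)\coloneqq\frac1{(n+1)!}\sum_\pi\sgn(\pi)\,\sigma\circ\pi
\]
is a natural chain map which is the identity in degree $0$. By acyclic models it induces the identity in homology (see also \cite[Appendix B]{FM}).

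\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Write $z=\sum_ja_j\sigma_j$ with distinct $\sigma_j$, and choose a reparametrisation $\f_j$ of each $\sigma_j$. Choose a vector field $X$ which is generic for all the $\sigma_j$. This only requires $X$ to avoid finitely many hyperplanes in finitely many tangent spaces.

The simplex $\sigma_j\circ\pi$ is immersed, with reparametrisation $\pi^{-1}\circ\f_j\circ\pi$. Up to order, its basis at $e_k$ is the basis of $\sigma_j$ at $e_{\pi(k)}$. So $X$ is generic for it, and $m_k(\sigma_j\circ\pi)=m_{\pi(k)}(\sigma_j)$. Putting $\ell=\pi(k)$, we get
\[
N(\sigma_j\circ\pi)=\#\{\ell:\pi(m_\ell(\sigma_j))=\ell\}.
\]
For each of the $d+1$ values of $\ell$, exactly $d!$ permutations send $m_\ell(\sigma_j)\in\{0,\dots,d\}$ to $\ell$. Hence
\[
\sum_\pi N(\sigma_j\circ\pi)=(d+1)!.
\]

Now choose $\delta$, and then $\e$, so that Lemma~\ref{lem:count} applies to all of the finitely many simplices $\sigma_j\circ\pi$. Equation \eqref{eq:perturbed} for the fundamental cycle $\Alt(z)$ gives
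\[
|\chi(M)|=\bigl|U(R_{\delta,\e}(\Alt z))\bigr|
\le\sum_j\frac{|a_j|}{(d+1)!}\sum_\pi N(\sigma_j\circ\pi)=\|z\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:weak}, $M$ admits a weak immersed straightening. Let $z$ be any fundamental cycle, and let $z'$ be given by Lemma~\ref{lem:generic}. Theorem~\ref{thm:cycle} yields $|\chi(M)|\le\|z'\|_1\le\|z\|_1$. Take the infimum over $z$.
\end{proof}

\section{Convex projective manifolds}\label{sec:projective}

An open set $\Omega\subset\R\Pro^d$ is a \emph{properly convex domain} if it is nonempty, convex and bounded in some affine chart. In particular it is contractible. The group $\operatorname{PGL}(\Omega)$ of projective transformations preserving $\Omega$ acts properly on it, so a discrete torsion-free subgroup $\Gamma$ acts freely, and $\Omega$ is the universal cover of $\Omega/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
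Passing to the orientation cover of a non-orientable $M$ doubles both sides of the inequality, so we may assume that $M$ is orientable. By Theorem~\ref{thm:main}, it is enough to construct a weak immersed straightening.

Let $C\subset\R^{d+1}$ be one of the two open convex cones over $\Omega$. Each element of $\Gamma$ has a unique linear lift which preserves $C$ and has determinant $\pm1$. These lifts define a linear action of $\Gamma$ on $C$. Lifting one point of each orbit of $\Omega$ arbitrarily, we obtain an equivariant section $x\mapsto\tilde x$ of $C\to\Omega$, which need not be continuous. Set
\[
\sing(x_0,\dots,x_k)(t)\coloneqq[t_0\tilde x_0+\dots+t_k\tilde x_k]\in\Omega.
\]
Conditions (a) and (b) are immediate. For almost every $(x_0,\dots,x_d)$, the points $x_i$ lie in no projective hyperplane. In that case the $\tilde x_i$ form a basis, and $\sing(x_0,\dots,x_d)$ is the restriction of the affine chart $t\mapsto[t]$, defined on $\{\sum_it_i=1\}$, followed by a projective transformation. It is therefore immersed, which is (c).
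\end{proof}

\section{Comments on the proof}

\subsection{Relation with the angle cochain}
Condition \eqref{eq:signs} says that $X(\sigma(e_k))$ lies in the image of what \cite{BFR} calls the $k^{th}$ exiting cone. By \cite[Lemma 3.10]{BFR}, the angle cochain is, up to sign, the alternating sum of the measures of these cones. We test the cones against a single vector instead of measuring them, so no Finsler structure is needed. A symmetrised angle cochain is also considered in \cite[Section 3.3]{BFR}, though it is not used there to lower the constant. In our argument, averaging over orderings both gives the constant $1$ and removes the need to compute the sign of any coincidence. We do not claim that this constant is optimal: surfaces of positive genus satisfy $|\chi(M)|=\frac12\|M\|$.

\subsection{The hypotheses}
Three requirements of \cite[Definition 2.6]{BFR} played no role above: the $C^1$-continuity of the straightening (condition (7)), the preservation of the orientation of small simplices (condition (8)), and the nondegeneracy of generic simplices of dimension greater than $d$ (part of condition (5)). In \cite{BFR} they serve to prove that the regularised cochain is a cocycle and that it computes $\chi(M)$. The Thom cocycle has both properties from the outset.

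\end{document}
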